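\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\mathcal V}
\newcommand{\ho}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Semi-Riemannian submersions with compact fibres]
{Semi-Riemannian submersions with compact fibres from real and complex pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all semi-Riemannian submersions with compact connected fibres from a pseudo-hyperbolic space. The fibres need not be totally geodesic and the base may have any index. Such a submersion is either a warped extension of a Hopf submersion, or it is generated by a sphere with flat normal bundle. From a complex pseudo-hyperbolic space, the only such submersions are the canonical ones onto quaternionic pseudo-hyperbolic spaces.
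\end{abstract}
\maketitle

\section*{Introduction}

Escobales \cite{esc} and Ranjan \cite{ran} showed that the Hopf fibrations are the only Riemannian submersions from a round sphere with connected, totally geodesic fibres. The condition that the fibres be totally geodesic was later removed by Gromoll and Grove \cite{gg} and Wilking \cite{wil}.

For the pseudo-hyperbolic spaces $H^m_s$, the first of these two steps is complete. Magid \cite{mag} treated the index $s=1$. B\u adi\c toiu and Ianu\c s \cite{bi} proved that the only semi-Riemannian submersions with totally geodesic fibres from $H^m_s$ onto a Riemannian manifold are $H^{2k+1}_1\to\mathbb CH^k$, $H^{4k+3}_3\to\mathbb HH^k$ and $H^{15}_7\to H^8(-4)$. B\u adi\c toiu \cite{b04}, \cite{b12} extended this classification to bases of any index. Outside the totally geodesic case, we know only of results on totally umbilic fibres \cite{umb} and of the Herglotz--Noether theorem on one-dimensional fibres (see \cite{hu}).

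Here we carry out the second step for compact fibres. In \S1 we describe two families of examples, one of which depends on an arbitrary function. In \S2 we prove that every semi-Riemannian submersion from $H^m_s$ with compact connected fibres belongs to one of them (main theorem \ref{main}). For $s\geq2$ this gives all semi-Riemannian submersions with connected fibres from $H^{n+s}_s$ onto an $n$-dimensional Riemannian manifold, because compactness is then automatic. These are the dimensions which occur in \cite{bi}. We also treat the complex and quaternionic pseudo-hyperbolic spaces, without assuming that the fibres are complex, quaternionic or totally geodesic.

The proof reduces the problem to the classifications quoted above. To this end we average polynomials over the fibres, an idea used for foliations of round spheres by Lytchak and Radeschi \cite{lr} and by Mendes and Radeschi \cite{mr}. In our setting the Laplacian is not elliptic, and the mean curvature of the fibres need not be basic. Proposition \ref{average} and theorem \ref{dense} deal with these two difficulties.

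\section{Preliminaries and examples}

\begin{defn}
Let $E$ be $\mathbb R^{m+1}$ with a scalar product $\ip\cdot\cdot$ of index $s+1$, where $1\le s\le m$. The {\it pseudo-hyperbolic space} is $H^m_s=\{q\in E\ |\ \ip qq=-1\}$. A vector $u$ is {\it timelike} if $\ip uu<0$ and {\it spacelike} if $\ip uu>0$.
\end{defn}

A {\it splitting} is an orthogonal decomposition $E=E_-\oplus E_+$ into a negative definite and a positive definite subspace. We then write $q=q_-+q_+$ and $S^s=H^m_s\cap E_-$, and we put $|v|=|\ip vv|^{1/2}$. The map $H^m_s\to S^s$, $q\mapsto q_-/|q_-|$, is a submersion and a homotopy equivalence, and its level sets are positive definite.

\begin{defn}
A surjective submersion $\pi:H^m_s\to B$ is {\it semi-Riemannian} if its fibres are nondegenerate and $\pi_*$ is isometric on their normal spaces (see \cite{onei}). Two such submersions are {\it equivalent} if an isometry of $H^m_s$ carries the fibres of one onto the fibres of the other. This isometry then induces an isometry of the bases.
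\end{defn}

Throughout, the fibres are connected, and both $n=\dim B$ and $r=m-n$ are positive. We use the following two classification theorems.

\begin{theorem}[\cite{gg}, \cite{wil}]\label{sphere}
A Riemannian submersion from a round sphere, with connected fibres of positive dimension and codimension, is equivalent to a Hopf fibration. In particular its fibres are great spheres.
\end{theorem}

\begin{theorem}[{\cite{bi}; \cite[Theorem 1.1 and \S6]{b12}}]\label{tg}
Consider semi-Riemannian submersions with compact, connected, totally geodesic fibres.
\begin{itemize}
\item[(a)] Those from $H^m_s$ are, up to equivalence, the Hopf submersions
$$H^{2k+1}_{2t+1}\to\mathbb CH^k_t,\qquad H^{4k+3}_{4t+3}\to\mathbb HH^k_t\qquad(0\le t\le k),$$
$$H^{15}_7\to H^8(-4),\qquad H^{15}_{15}\to H^8_8(-4).$$
\item[(b)] Those from $\mathbb CH^m_s$ with complex fibres are, up to equivalence, the canonical submersions $\mathbb CH^{2k+1}_{2t+1}\to\mathbb HH^k_t$.
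\item[(c)] There are none from $\mathbb HH^m_s$ with quaternionic fibres.
\end{itemize}
\end{theorem}

The other submersions listed in \cite{b12} have noncompact fibres. The next two examples have compact fibres which, in general, are not totally geodesic.

\begin{exmp}\label{exhopf}
Let $\pi':H^a_s\to B'$ be one of the submersions in theorem \ref{tg}(a), with $H^a_s\subset E'$. Let $E=E'\oplus\mathbb R^l$, where $l\ge0$ and $\mathbb R^l$ is positive definite. Each point of $H^{a+l}_s$ is uniquely of the form $\omega p+y$, with $p\in H^a_s$, $y\in\mathbb R^l$ and $\omega=\sqrt{1+|y|^2}$. This identifies $H^{a+l}_s$ with the warped product $H^l\times_\omega H^a_s$, where $H^l$ is the hyperbolic space of curvature $-1$. Hence
$$\mathrm{id}\times\pi':H^{a+l}_s\to H^l\times_\omega B'$$
is a semi-Riemannian submersion. Its fibres are round spheres of radius $\omega$, and they are minimal only where $y=0$.
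\end{exmp}

\begin{exmp}\label{exflat}
This is the analogue of the flat metric foliations of space forms (see \cite{gw}). Let $F\subset H^{n+s}_s$ be a negative definite submanifold which projects diffeomorphically onto $S^s$. Suppose that its normal bundle has a parallel orthonormal frame $X_1,\dots,X_n$, and that the principal curvatures for all unit normals lie in $[-1,1]$. With $H^n=\{u_0^2-\sum_{i\geq1} u_i^2=1,\ u_0>0\}$, put
$$\chi:F\times H^n\to H^{n+s}_s,\qquad \chi(p,u)=u_0p+\sum_{i=1}^n u_iX_i(p).$$
By the curvature bound, $\chi_*$ maps $T_pF$ bijectively onto itself. It maps $T_uH^n$ isometrically into $(T_pF)^\perp$. So $\chi$ is a local diffeomorphism. It is proper, hence a covering, and it is a homotopy equivalence, hence a diffeomorphism. Therefore
$$\pi_F=\mathrm{pr}_2\circ\chi^{-1}:H^{n+s}_s\to H^n$$
is a semi-Riemannian submersion, with integrable horizontal distribution. Any hypersurface of $H^{s+1}_s\subset H^{n+s}_s$ which is $C^2$-close to $S^s$ can serve as $F$. Thus this family is infinite-dimensional for all $n$ and $s$.
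\end{exmp}

Let now $\pi:H^m_s\to B$ be any semi-Riemannian submersion, and let $g'$ be the metric of $B$. It is convenient to work on the connected open cone $C\subset E$ of timelike vectors. The map $\rho p\mapsto(\rho,\pi(p))$ is a semi-Riemannian submersion from $C$ onto $((0,\infty)\times B,\,-d\rho^2+\rho^2g')$, and we denote it by $\pi$ as well. For $q\in C$, let $F_q$ be the fibre through $q$, and let $\ve_q=T_qF_q$ and $\ho_q=\ve_q^\perp$ be the vertical and horizontal subspaces of $E$.

A horizontal field along a fibre is {\it basic} if its image under $\pi_*$ is constant. The position field $p\mapsto p$ is basic, and the scalar product of two basic fields is constant. Each $u\in\ho_q$ extends to a unique basic field along $F_q$. We denote this field by the corresponding capital letter and regard it as a map $U:F_q\to E$. Put
$$L_{q,u}=dU_q=S_{q,u}+A_{q,u}:\ve_q\to E,$$
where $S_{q,u}$ is the vertical part and $A_{q,u}$ the horizontal part. In terms of O'Neill's tensors \cite{one}, $S_{q,u}v=T_vu$ and $A_{q,u}v=A_uv$. These maps are linear in $u$, and $S_{q,u}$ is self-adjoint. Moreover $L_{q,q}=\Id$, and the image of $L_{q,u}$ is orthogonal to $q$. Along a fibre we write $L_U$, $S_U$, $A_U$, and $A^*_U:\ho\to\ve$ is the adjoint of $A_U$. The horizontal distribution is integrable exactly when $A\equiv0$.

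If $V$ is a vertical vector field and $u\in\ho_q$, then
\begin{equation}\label{dV}
\ip u{dV_q(w)}=-\ip{L_{q,u}V(q)}w\qquad\text{for all } w\in E.
\end{equation}
For vertical $w$ this is the symmetry of $S_{q,u}$, and for horizontal $w$ it follows from $A_wu=-A_uw$. Consequently the manifold $M=\{(q,u)\in C\times E\ |\ u\in\ho_q\}$ has the tangent spaces
\begin{equation}\label{TM}
T_{(q,u)}M=\{(w,\xi)\ |\ \ip\xi v=\ip w{L_{q,u}v}\text{ for all }v\in\ve_q\}.
\end{equation}

\begin{lemma}\label{hol}
Let $u\in\ho_q$.
\begin{itemize}
\item[(a)] Suppose the segment $[q,u]$ lies in $C$. Then $U$ is a diffeomorphism of $F_q$ onto $F_u$. For $w\in\mathrm{span}(q,u)$, the field $W\circ U^{-1}$ is basic along $F_u$. In particular $q\in\ho_u$ and $L_{u,w}L_{q,u}=L_{q,w}$.
\item[(b)] If $u$ is timelike, then $L_{q,u}$ is injective.
\item[(c)] $\pi$ is a locally trivial fibration. If $B$ is Riemannian, then $B$ is complete and, for fixed $q$, every fibre is $F_u$ for some $u$ as in (a).
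\end{itemize}
\end{lemma}
\begin{proof}
(a) The segments $[p,U(p)]$, $p\in F_q$, lie in $C$ and are the horizontal lifts of a single geodesic. Lifting the reversed geodesic gives the inverse of $U$. The final positions $U(p)$ and the final velocities $U(p)-p$ form basic fields along $F_u$.

(b) After changing the sign of $u$ we have $\ip qu\le0$, and (a) applies.

(c) As $H^m_s$ is geodesically complete, geodesics of $B$ extend and lift horizontally for all time. Lifting the radial geodesics of a normal neighbourhood trivializes $\pi$ over it. The last assertion follows from the Hopf--Rinow theorem.
\end{proof}

For Riemannian space forms, facts like the next one go back to Gromoll and Grove \cite{gg}.

\begin{lemma}\label{const}
If $U$, $Y$, $Z$ are basic along a fibre, then $\ip{S_U^kA_U^*Y}{A_U^*Z}$ is constant on that fibre for every $k\geq0$.
\end{lemma}
\begin{proof}
We compare two points $p$ of the fibre, for small $t$. At $p_t=p+tU(p)$ the vertical space is the image of $\Id+tS_U+tA_U$. It is complementary to $\ho_p$, and it is orthogonal to
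$$Z_t=Z-t(\Id+tS_U)^{-1}A_U^*Z.$$
By lemma \ref{hol}(a), $\pi(p_t+\varepsilon Y(p))$ is independent of $p$ for small $\varepsilon$. So the vectors $\pi_{*p_t}Y(p)$, with $Y$ basic, are independent of $p$, and they fill the tangent space of the base. Since $Z_t$ is horizontal at $p_t$ and $\ip{Z_t}Y=\ip ZY$, the vector $\pi_{*p_t}Z_t(p)$ is independent of $p$ too. Hence so is
$$\ip{Y_t}{Z_t}=\ip YZ+t^2\ip{(\Id+tS_U)^{-2}A_U^*Y}{A_U^*Z}.$$
It remains to expand in powers of $t$.
\end{proof}

\begin{defn}
Let $\cN_{q,u}=\bigcap_{k\geq0}\ker(A_{q,u}S_{q,u}^k)$, the largest $S_{q,u}$-invariant subspace of $\ker A_{q,u}$. Its orthogonal space $\cW_{q,u}$ in $\ve_q$ is spanned by the vectors $S_{q,u}^kA^*_{q,u}z$, $z\in\ho_q$. We call $q$ {\it full} if $\cN_{q,u}=0$ for some $u\in\ho_q$. The open set of full points is denoted by $\Omega$.
\end{defn}

\begin{lemma}\label{full}
The following conditions are equivalent:
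\begin{itemize}
\item[(i)] $q$ is full;
\item[(ii)] $L_{q,w}$ is injective for all $w\neq0$ in some complex plane in $\ho_q\otimes\mathbb C$;
\item[(iii)] the $r\times r$ minors of $L_{q,u}$, as polynomials in $u$, have no nonconstant common factor;
\item[(iv)] $\cN_{q,u}=0$ for a dense set of $u\in\ho_q$.
\end{itemize}
Moreover, $\Omega$ is a union of fibres, and for $q\in\Omega$ the maps $U:F_q\to F_u$ of lemma \ref{hol}(a) have constant Jacobian.
\end{lemma}
\begin{proof}
We have $\cN_{q,u}\neq0$ exactly when $A_{q,u}$ annihilates a complex eigenvector of $S_{q,u}$, that is, when $L_{q,u-\lambda q}$ has a kernel for some $\lambda\in\mathbb C$. So (i) implies (ii). A nonconstant common factor of the minors is homogeneous and has a nontrivial zero on each complex plane, so (ii) implies (iii). Under (iii), the set $\mathcal Z$ of common complex zeros of the minors has codimension at least $2$. Then $\mathcal Z+\mathbb Cq$ lies in a proper algebraic subset, and $\cN_{q,u}=0$ outside it. This gives (iv), which implies (i).

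Suppose $\cN_{q,u}=0$. Choose $r$ fields $e_i=S_U^{k_i}A_U^*Z_i$, with $Z_i$ basic, which form a basis of $\ve_q$. By lemma \ref{const}, the functions $\ip{e_i}{e_j}$, $\ip{S_Ue_i}{S_Ue_j}$ and $\ip{A_Ue_i}Z$ are constant on $F_q$, for every basic $Z$. So the $e_i$ form a frame along $F_q$, and $F_q\subset\Omega$. Also the fields $A_Ue_i$ are basic, so $\ip{L_Ue_i}{L_Ue_j}$ is constant. This proves the last assertion for a dense set of $u$, and hence for all $u$.
\end{proof}

\section{Semi-Riemannian submersions with compact fibres}

In this section $\pi:H^m_s\to B$ is a semi-Riemannian submersion, with the notation of \S1. By lemma \ref{hol}(c), if one fibre is compact, then all are.

\begin{proposition}\label{riem}
Let $B$ be Riemannian.
\begin{itemize}
\item[(a)] If the fibres are compact, then $r=s$ and they are negative definite.
\item[(b)] If $r=s\geq2$, then the fibres are compact.
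\item[(c)] If the fibres are compact and $A\equiv0$, then $\pi$ is given by example \ref{exflat}.
\end{itemize}
\end{proposition}
\begin{proof}
Let $F\subset H^m_s$ be a fibre. It has index $s$, so $r\geq s$.

(a) We use homology with $\mathbb Z_2$ coefficients. Pull $\pi$ back to the universal cover $\tilde B$. The new total space is a connected covering of $H^m_s$, so it has no homology above degree $s$. Let $h$ be the largest degree with $H_h(\tilde B)\neq0$. The nonzero corner term $H_h(\tilde B)\otimes H_r(F)$ survives in the Serre spectral sequence. Hence $h+r\le s$.

(b) We argue as in \cite[Propositions 2.1 and 2.2]{bi}. The fibres are negative definite, so O'Neill's formula shows that $B$ has sectional curvature $-1+3\ip{A_XY}{A_XY}\le-1$ on orthonormal pairs $X,Y$. As $B$ is complete and simply connected, it is contractible. So the $s$-manifold $F$ is homotopy equivalent to $S^s$, and therefore compact.

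(c) By (a), the projection $F\to S^s$ is a local diffeomorphism, hence a finite covering. The homotopy sequence of $\pi$ shows that $\pi_1(B)$ is finite. Since $B$ is complete of curvature $-1$, we get $B=H^n$. Then $F\to S^s$ is a homotopy equivalence, hence a diffeomorphism. The basic fields tangent to $H^m_s$ are parallel in the normal bundle of $F$, because $A\equiv0$. For a normal vector $x$ at $p$ with $|x|<1$, the map $\Id+S_{p,x}$ is injective by lemma \ref{hol}(b). This is the bound on the principal curvatures. By lemma \ref{hol}, $\pi$ and $\pi_F$ have the same fibres.
\end{proof}

We show next that, for compact fibres, $\Omega$ is dense in all cases not covered by (c).

\begin{proposition}\label{indef}
If the fibres are compact and $B$ is not Riemannian, then $\Omega=C$.
\end{proposition}
\begin{proof}
Choose a splitting. Put $\sigma q=q_+-q_-$ and $Q(q)=\ip{\sigma q}q$, so that $Q$ is positive definite. Let $p$ be a maximum point of $Q$ on a given fibre. The first derivative test shows that the timelike vector $u=\sigma p$ lies in $\ho_p$. The second derivative test gives
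\begin{equation}\label{max}
\ip{S_{p,\sigma p}v}v\geq Q(v)\qquad\text{for all }v\in\ve_p.
\end{equation}
Since $\ho_p$ has index at least $2$, it contains a timelike vector $w$ orthogonal to $u$. Suppose $L_{p,w-\lambda u}v=0$ for some $\lambda\in\mathbb C$ and some complex $v\ne0$. Then $\ip{S_{p,w}v}{\bar v}=\lambda\ip{S_{p,u}v}{\bar v}$. Both products are real, and the second is positive by \eqref{max}. So $\lambda$ is real and $w-\lambda u$ is timelike, which contradicts lemma \ref{hol}(b). As $L_{p,u}$ is also injective, lemma \ref{full} shows that the fibre lies in $\Omega$.
\end{proof}

For a Riemannian base we have to use basic fields which leave the cone $C$. Call $(q,u)\in M$ {\it regular} if $L_{q,u}$ is injective. In this case let $\cT_{q,u}$ be the image of $L_{q,u}$, and let $P_{q,u}=\cT_{q,u}^\perp$. These subspaces may be degenerate. Note that $q\in P_{q,u}$.

\begin{lemma}\label{key}
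Let $(q,u)$ be regular, let $\cT=\cT_{q,u}$ and $P=P_{q,u}$, and let $D$ be the component of $P\cap C$ containing $q$. There are linear maps $K_w:\cT\to E$, depending linearly on $w\in P$, with the following properties.
\begin{itemize}
\item[(a)] For $w\in D$ we have $u\in\ho_w$, $K_w\cT=\ve_w$ and $L_{w,u}K_w=\Id_{\cT}$.
\item[(b)] For $w\in P$, the function $\ip wU$ on $F_q$ is critical at $q$. Its Hessian there is $v\mapsto-\ip{K_w\tau}\tau$, where $\tau=L_{q,u}v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(p,z)$ be any regular pair, and let $V_1,\dots,V_r$ be a frame of $\ve$ near $p$. By \eqref{dV}, the functions $\ip z{V_i}$ have independent differentials at $p$. So their zero set $\Sigma_z=\{p'\ |\ z\in\ho_{p'}\}$ is a submanifold near $p$, with tangent space $P_{p,z}$. Its second fundamental form at $p$, with values in $E/P_{p,z}$, vanishes if and only if
\begin{equation}\label{flat}
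\ip z{(d^2V_i)_p(w,w)}=0\qquad\text{for all $i$ and all }w\in P_{p,z}.
\end{equation}
If $z$ lies in a convex neighbourhood of $p$ in $C$, then $\Sigma_z$ coincides there with the linear subspace $\ho_z$, by lemma \ref{hol}(a). So \eqref{flat} holds for all $z\in\ho_p$ near $p$. For fixed $p$, the Euclidean orthogonal projection onto $P_{p,z}$ is a rational function of $z\in\ho_p$, with no pole where $(p,z)$ is regular. Hence \eqref{flat} holds for every regular pair. It follows that $\Sigma_z$ coincides with $P_{p,z}$ near $p$.

By \eqref{TM}, the map $M\to E$, $(p,z)\mapsto z$, is a submersion at $(q,u)$. Choose a neighbourhood $O$ of $(q,u)$, consisting of regular pairs, in which its level sets are connected. By the previous paragraph, $\cT_{p,z}$ depends only on $z$ in $O$. This defines a smooth distribution $\cT_z$ near $u$. Let $\tau$ be a local section of it. Differentiating $\ip p{\tau(z)}=0$ along $(\eta,\xi)\in TO$ gives $\ip\eta\tau=-\ip p{d\tau(\xi)}$. By \eqref{TM} this means
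\begin{equation}\label{inv}
\ip{L_{p,z}^{-1}\tau(z)}\xi=-\ip p{d\tau_z(\xi)}\qquad\text{for all }\xi\in E.
\end{equation}
For $w\in P$, define $K_w$ by $\ip{K_w\tau(u)}\xi=-\ip w{d\tau_u(\xi)}$. The right side depends only on the value $\tau(u)$, because $w\perp\cT$. By \eqref{inv}, assertion (a) holds for $w$ near $q$.

If $c$ is a curve in $F_q$ with $c(0)=q$ and $c'(0)=v$, then $\gamma=U\circ c$ is tangent to the distribution $\cT_z$ for small time. So $\ip w{\gamma'(0)}=0$ and $\ip w{\gamma''(0)}=-\ip{K_w\gamma'(0)}{\gamma'(0)}$. This proves (b).

Finally, let $D'$ be the closed subset of $D$ on which $u\in\ho_w$, $K_w\cT\subset\ve_w$ and $L_{w,u}K_w=\Id_\cT$. For $w\in D'$, a dimension count shows that $K_w\cT=\ve_w$ and that $(w,u)$ is regular with $\cT_{w,u}=\cT$. Let $w\in D$ be a limit of interior points of $D'$. The local result, applied at $(w,u)$, gives a linear family $K'$ which satisfies (a) near $w$. It agrees with $K$ on a nonempty open set, so $K'=K$. Thus the interior of $D'$ is nonempty and closed in $D$, and $D'=D$.
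\end{proof}

\begin{theorem}\label{dense}
If the fibres are compact, $B$ is Riemannian and $A\not\equiv0$, then $\Omega$ is dense in $C$.
\end{theorem}
\begin{proof}
By proposition \ref{riem}, the fibres are negative definite of dimension $s$. So each $S_{q,u}$ is diagonalizable and $\ve_q=\cW_{q,u}\oplus\cN_{q,u}$. Let $d$ be the minimum of $\dim\cN_{q,u}$ on $M$. We have $d<s$, because $A\not\equiv0$. We shall prove that $d=0$.

\smallskip
{\it Claim. Let $(q,u)$ be regular, with $\dim\cN_{q,u}=d$, and suppose that $\cT_{q,u}$ contains a spacelike vector. Then every timelike $w\in P_{q,u}$ lies in $D$, and $\cN_{w,u}$ contains an invariant subspace of dimension $d$ on which $S_{w,u}$ has $d/2$ positive and $d/2$ negative eigenvalues.}
\smallskip

We use the notation of lemma \ref{key}. The index and the nullity of $\cT$ add up to at most $s-1$, while $E$ has index $s+1$. So $P$ has index at least $2$. Hence $P\cap C$ is connected, and $D=P\cap C$.

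Join $q$ to $w$ by a polynomial path $w(t)$ in $D$. Identify $\ve_{w(t)}$ with $\cT$ by means of $K_{w(t)}$. By lemma \ref{key}(a), the maps $S_{w(t),u}$ and $A_{w(t),u}$ are then analytic in $t$. So $\cN_{w(t),u}$ is the kernel of an analytic family of linear maps. Its dimension takes the least possible value $d$ at $t=0$, hence at all but finitely many $t$. This family of $d$-planes extends continuously over the exceptional values of $t$, as one sees by cancelling the common zeros of its Pl\"ucker coordinates.

By continuity, each plane of the extended family is invariant under $S_{w(t),u}$ and is annihilated by $A_{w(t),u}$. On it, $S_{w(t),u}$ equals $L_{w(t),u}$, which is injective. So the numbers of positive and of negative eigenvalues on this plane do not depend on $t$.

Now take $w=-q$. Since $K_{-q}=-K_q$, we have $\ve_{-q}=\ve_q$ and $L_{-q,u}=-L_{q,u}$. Thus $\cN_{-q,u}=\cN_{q,u}$ and $S_{-q,u}=-S_{q,u}$. The two numbers are therefore equal, and the claim is proved.

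\smallskip
Choose $(q,u)\in M$ with $\dim\cN_{q,u}=d$, and put $F=F_q$. The dimension of $\cW_{p,U(p)}$ is the rank of a Gram matrix which, by lemma \ref{const}, is constant on $F$. So $\dim\cN_{p,U(p)}=d$ for all $p\in F$.

Let $\lambda$ be an eigenvalue of $S_{q,u}$ on $\cW_{q,u}\neq0$. Extend a corresponding eigenvector to a field $e=\sum_kS_U^kA_U^*Z_k$ along $F$, with $Z_k$ basic. By lemma \ref{const}, the lengths of $e$ and of $S_Ue-\lambda e$ are constant, and $A_Ue$ is basic. So $S_Ue=\lambda e$ on $F$. The field $A_Ue$ is not zero, since $e(q)\notin\cN_{q,u}$. It is horizontal and orthogonal to the position field, hence spacelike. Thus there is an open interval $I$ around $\lambda$ such that
$$L_{p,U(p)-ap}\,e=(\lambda-a)e+A_Ue$$
is spacelike for all $p\in F$ and all $a\in I$.

The pair $(p,U(p)-ap)$ has the same space $\cN$ as $(p,U(p))$. It is regular unless $a$ is an eigenvalue of $S_U$ on $\cN_{p,U(p)}$. If $a\in I$ is not such an eigenvalue, the claim with $w=p$ shows that exactly $d/2$ of these eigenvalues exceed $a$. This count does not depend on $a$, so none of the eigenvalues lies in $I$. Consequently, for the basic field $U'(p)=U(p)-\lambda p$, all the pairs $(p,U'(p))$ satisfy the hypotheses of the claim.

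Fix a timelike vector $w\in E$. Let $p$ be a maximum point of $\ip w{U'}$ on the compact fibre $F$, and let $u'=U'(p)$. Then $w\in P_{p,u'}$. We apply lemma \ref{key} and the claim at $(p,u')$. By lemma \ref{key}(b), $\ip{K_w\tau}\tau\geq0$ for all $\tau\in\cT_{p,u'}$. By lemma \ref{key}(a), this says that $\ip v{S_{w,u'}v}\geq0$ for all $v\in\ve_w$. So $S_{w,u'}$ does not have eigenvalues of both signs, and the claim forces $d=0$.

Hence $q$ is full. By lemma \ref{full}, $\cN_{q,z}=0$ for a dense set of $z\in\ho_q$. For such a $z$ with $[q,z]\subset C$, the relation $L_{z,w}L_{q,z}=L_{q,w}$ shows that the plane spanned by $q$ and $z$ satisfies condition (ii) of lemma \ref{full} at $z$. So $F_z\subset\Omega$. By lemma \ref{hol}(c), the union of these fibres is dense.
\end{proof}

When the fibres are compact, we denote by $[f](q)$ the mean value of a smooth function $f$ on $F_q$, for the volume density of the induced metric. The function $[f]$ is smooth on $C$ and constant on the fibres.

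\begin{proposition}\label{average}
Suppose that the fibres are compact and that $\Omega$ is dense. If $f$ is a homogeneous polynomial of degree $k$ on $E$, then $[f]$ extends to a homogeneous polynomial of degree $k$ on $E$. For $q\in\Omega$ and $u\in\ho_q$, the value $[f](u)$ is the mean of $f\circ U$ on $F_q$.
\end{proposition}
\begin{proof}
For $(p,u)\in M$, let $\Theta(p,u)$ be the mean of $f\circ U$ on $F_p$. This function is smooth on $M$ and polynomial in $u$. Fix $q\in\Omega$. The Jacobians in lemma \ref{full} are constant, so
\begin{equation}\label{theta}
\Theta(p,u)=[f](u)\qquad\text{for $(p,u)\in M$ near }(q,q).
\end{equation}

Take a frame $V_1,\dots,V_r$ of $\ve$ near $q$ and $r$ vectors $\varepsilon_1,\dots,\varepsilon_r$ from an orthonormal basis of $E$. Suppose that the minor $\delta(p,u)=\det\big(\ip{\varepsilon_i}{L_{p,u}V_j}\big)$ does not vanish identically for $p=q$. Let $\xi\in E$. Where $\delta\neq0$, formula \eqref{TM} determines a unique vector field $\tilde\xi=(w,\xi)$ on $M$ with $w\in\mathrm{span}(\varepsilon_1,\dots,\varepsilon_r)$. By Cramer's rule, $\delta w$ is polynomial in $u$. So $\tilde\xi$ preserves the class of functions $G/\delta^N$, where $G$ is polynomial in $u$ with coefficients smooth in $p$.

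Apply $k+1$ such fields $\tilde\xi_0,\dots,\tilde\xi_k$ to \eqref{theta} and put $p=q$. We find that the function
$$J(u)=\partial_{\xi_0}\cdots\partial_{\xi_k}[f](u),\qquad u\in\ho_q\text{ near }q,$$
is rational, and that its reduced denominator divides a power of $\delta(q,\cdot)$. This holds for every nonzero minor. By lemma \ref{full}(iii), $J$ is a polynomial. But $[f]$ is positively homogeneous of degree $k$, so $J$ is homogeneous of degree $-1$. Hence $J=0$.

Thus all derivatives of $[f]$ of order $k+1$ vanish on $\Omega$, and so on the connected set $C$. This proves the first assertion. The second follows from \eqref{theta}, both sides being polynomial in $u$.
\end{proof}

We can now prove the classification.

\begin{mtheorem}\label{main}
Let $\pi:H^m_s\to B$ be a semi-Riemannian submersion with connected fibres onto a semi-Riemannian manifold of any index, with $0<\dim B<m$. If one fibre is compact, then $\pi$ is equivalent to one of the following submersions of examples \ref{exhopf} and \ref{exflat}, where $l\geq0$, $k\geq1$ and $0\le t\le k$:
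\begin{itemize}
\item[$(a)$] $H^{2k+1+l}_{2t+1}\to H^l\times_\omega\mathbb CH^k_t$,
\item[$(b)$] $H^{4k+3+l}_{4t+3}\to H^l\times_\omega\mathbb HH^k_t$,
\item[$(c)$] $H^{15+l}_7\to H^l\times_\omega H^8(-4)$,
\item[$(d)$] $H^{15+l}_{15}\to H^l\times_\omega H^8_8(-4)$,
\item[$(e)$] $\pi_F:H^{n+s}_s\to H^n$.
\end{itemize}
\end{mtheorem}
\begin{proof}
If $A\equiv0$, no point is full. Then $B$ is Riemannian by proposition \ref{indef}, and proposition \ref{riem}(c) gives case $(e)$. Suppose from now on that $A\not\equiv0$. By proposition \ref{indef} and theorem \ref{dense}, $\Omega$ is dense, so proposition \ref{average} applies.

\smallskip
{\it Step 1. A splitting adapted to the fibres.}
Let $Q$ be a positive definite quadratic form on $E$, and let $\phi=[Q]$. Any $u\in E$ is horizontal at a maximum point of $\ip u\cdot$ on a fibre contained in $\Omega$. So $\phi(u)$ is the mean of $Q\circ U$ on that fibre, and $\phi$ is positive definite.

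Write $\phi(q)=\ip{\Phi q}q$ with $\Phi$ self-adjoint. The forms $\phi$ and $\ip\cdot\cdot$ can be diagonalized simultaneously. The eigenspaces of $\Phi$ for the negative and for the positive eigenvalues therefore add up to a splitting $E=E_-\oplus E_+$, and $q\mapsto q_+$ is a polynomial in $\Phi$.

As in \cite{mr}, we use the fact that if two functions are constant on the fibres, then so is the scalar product of their gradients. The functions $\phi_j(q)=\ip{\Phi^jq}q$ satisfy $\ip{\nabla\phi_j}{\nabla\phi_1}=4\phi_{j+1}$, so all of them are constant on the fibres. Hence so is $|q_+|^2$, and the fields $q\mapsto q_\pm$ are basic.

In particular $S^s=H^m_s\cap E_-$ is a union of fibres. Since the signature of $\ve$ is constant, all fibres are negative definite. Either $S^s$ is a single fibre or, after a change of sign of the metrics, $S^s\to\pi(S^s)$ is a Riemannian submersion as in theorem \ref{sphere}. In both cases the fibres in $S^s$ are great spheres.

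Apply lemma \ref{hol}(a) to the segment $[q,q_-]$. It shows that the projection onto $E_-$ maps $F_q$ diffeomorphically onto $F_{q_-}$, and that its inverse is a basic field. Thus, for $p_0\in S^s$, every $x\in E_+$ is horizontal at $p_0$, its basic extension $X$ takes values in $E_+$, and
\begin{equation}\label{graph}
F_{p_0+x}=\{p+X(p)\ |\ p\in F_{p_0}\}\qquad\text{if }|x|<1.
\end{equation}
Every fibre in $C$ is a positive multiple of one of these. The nonzero tangent vectors $v+dX(v)$ of \eqref{graph} are timelike. By linearity in $x$ we obtain, for all $x\in E_+$,
\begin{equation}\label{lip}
|X|=|x|,\qquad |dX(v)|\le|x|\,|v|.
\end{equation}

\smallskip
{\it Step 2. The factor $\mathbb R^l$.}
By proposition \ref{average} in degree $1$, the centroid of $F_q$ is $Rq$ for a linear map $R:E\to E$. This map is constant on each fibre, and taking means gives $R^2=R$. It vanishes on $E_-$, because great spheres have centroid $0$. By \eqref{graph}, for $x\in E_+$ the vector $Rx$ is the mean of $X$, whatever the point $p_0$. So $RE_+\subset E_+$ and $|Rx|\le|x|$. Hence $R$ is the orthogonal projection onto a subspace $E_0\subset E_+$.

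Put $E'=E_0^\perp=\ker R$ and $l=\dim E_0$. For $y\in E_0$, the function $\ip yq=\ip y{Rq}$ is constant on the fibres, so the constant field $y$ is basic. Thus $H'=H^m_s\cap E'$ is a union of fibres, and lemma \ref{hol}(a) gives
\begin{equation}\label{transl}
F_{z+y}=F_z+y\qquad(z\in E',\ y\in E_0,\ z+y\in C).
\end{equation}

\smallskip
{\it Step 3. The fibres in $H'$ are totally geodesic.}
Let $p_0\in S^s$ and $x\in E_+\cap E'$, with $|x|<1$. Then $X$ has mean $0$ on the unit $r$-sphere $F_{p_0}$. The first nonzero eigenvalue of the Laplacian of this sphere is $r$, and its eigenfunctions are the linear functions. The Poincar\'e inequality and \eqref{lip} give
$$r|x|^2\le\frac1{\mathrm{vol}\,F_{p_0}}\int_{F_{p_0}}\|dX\|^2\le r|x|^2,$$
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Equality holds, so $X$ is the restriction of a linear map on the span of $F_{p_0}$. The linear map $p\mapsto p+X(p)$ multiplies scalar products by $1-|x|^2$. So the fibre \eqref{graph} is a sphere centred at $0$ in a negative definite subspace of dimension $r+1$. After rescaling, we see that all fibres in $H'$ are totally geodesic.

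\smallskip
If $H'$ were a single fibre, then \eqref{transl} would show that $\pi$ is example \ref{exflat} with $F=S^s$, contrary to $A\not\equiv0$. So $H'\to\pi(H')$ is one of the Hopf submersions of theorem \ref{tg}(a). By \eqref{transl}, $\pi$ has the same fibres as its extension in example \ref{exhopf}. This gives the cases $(a)$--$(d)$.
\end{proof}

By proposition \ref{riem}(b), no compactness assumption is needed in the following case.

\begin{corollary}\label{cor}
Let $s\geq2$. Every semi-Riemannian submersion with connected fibres from $H^{n+s}_s$ onto an $n$-dimensional Riemannian manifold is equivalent to one of
$$H^{4k+3+l}_3\to H^l\times_\omega\mathbb HH^k,\quad H^{15+l}_7\to H^l\times_\omega H^8(-4),\quad \pi_F:H^{n+s}_s\to H^n.$$
In particular, if $s\notin\{3,7\}$, then the base is $H^n$ and the horizontal distribution is integrable.
\end{corollary}

\begin{corollary}
A semi-Riemannian submersion from $H^m_s$ with compact, connected, minimal fibres is equivalent to one of the Hopf submersions of theorem \ref{tg}(a).
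\end{corollary}
\begin{proof}
In the cases $(a)$--$(d)$, minimality forces $l=0$. Suppose that the fibres are minimal in case $(e)$. Then the maps $U$ between fibres in $H^m_s$ preserve volume. So $\det(\cosh t\,\Id+\sinh t\,S_{p,x})=1$ for every $t$ and every unit horizontal vector $x$ tangent to $H^m_s$. Letting $t\to\infty$, we see that $-1$ is an eigenvalue of $S_{p,x}$.

Take $p$ as in \eqref{max}, on a fibre in $H^m_s$ which is not contained in $S^s$. Then $-\sigma p=\cosh t\,p+\sinh t\,x$ with $t>0$. So $S_{p,-\sigma p}$ has the eigenvalue $e^{-t}<1$. On the other hand, $\ve_p$ is negative definite and $Q(v)\geq-\ip vv$. Hence \eqref{max} shows that all eigenvalues of $S_{p,-\sigma p}$ are at least $1$, a contradiction.
\end{proof}

As in \cite{bi}, the complex case is reduced to the real one by composing with a Hopf submersion. Here no new examples appear.

\begin{theorem}\label{complex}
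Every semi-Riemannian submersion $\pi:\mathbb CH^m_s\to B$ with compact connected fibres of positive dimension and codimension is equivalent to a canonical submersion
$$\mathbb CH^{2k+1}_{2t+1}\to\mathbb HH^k_t.$$
There is no such submersion from $\mathbb HH^m_s$.
\end{theorem}
\begin{proof}
Let $\theta$ be the Hopf submersion onto $\mathbb CH^m_s$ or $\mathbb HH^m_s$. Main theorem \ref{main} applies to $\pi\circ\theta$. Multiplication by $e^{i\vartheta}$ is an isometry which preserves each fibre of $\pi\circ\theta$. So the basic fields satisfy $U(e^{i\vartheta}p)=e^{i\vartheta}U(p)$, and $L_{p,u}(ip)=iu$.

In case $(e)$, the vector $iu$ would then be vertical for every horizontal $u$. This is impossible when $u$ is spacelike. Hence $\pi\circ\theta$ is given by example \ref{exhopf}. Its fibres are invariant under $p\mapsto-p$, so $l=0$.

Each fibre of $\pi\circ\theta$ is therefore the unit sphere of a negative definite subspace, and this subspace is invariant under the complex or quaternionic scalars. So the fibres of $\pi$ are totally geodesic, and complex or quaternionic respectively. Parts (b) and (c) of theorem \ref{tg} finish the proof.
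\end{proof}

If $B$ is Riemannian and the fibres of $\pi$ are negative definite, the compactness in theorem \ref{complex} is automatic, by proposition \ref{riem}(b) applied to $\pi\circ\theta$.

\begin{remark}
Compactness cannot be omitted from main theorem \ref{main}. The para-Hopf submersions of \cite{b12} have noncompact fibres. Further examples arise by composing a submersion from our list with any Riemannian submersion from $H^n$, $\mathbb CH^k$ or $\mathbb HH^k$, such as a Busemann function. A classification for noncompact fibres would thus include that of all Riemannian submersions from these hyperbolic spaces, and we do not obtain one here.
\end{remark}

\end{document}
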